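\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}

\title{The $p$-supports of a holonomic $\mathcal{D}$-module at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bitoun, the $p$-support of a sufficiently general reduction of a holonomic $\mathcal{D}$-module is Lagrangian. We consider all the reductions of all flat models, at all primes. We prove that each component of the $p$-support has the dimension of a Lagrangian, and that if the symplectic form has rank $2r$ on it, then $p^r$ divides its multiplicity. Hence $p^r\leq e$, where $e$ is the Bernstein multiplicity in characteristic zero. For odd $p$ this bound is attained for every $r$. We also show that every subvariety of half the dimension of the cotangent space of affine space is a component of such a $p$-support. The bounds extend to arithmetic differential operators of any level. As a consequence, the characteristic varieties of all the $p$-adic completions of a holonomic module over the Weyl algebra are Lagrangian when $p>e$.
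\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth variety of dimension $n$ over a perfect field of characteristic $p>0$. Its crystalline differential operators form an Azumaya algebra of degree $p^n$ on the cotangent space $T^*_{Y'}$ of the Frobenius twist \cite{BMR}. The support in $T^*_{Y'}$ of a coherent $D_Y$-module is its $p$-support. Each irreducible component $Z$ has a multiplicity $\ell_Z$, and we write $2r_Z$ for the generic rank of the symplectic form on $Z$. Thus $Z$ is Lagrangian exactly when $\dim Z=n$ and $r_Z=0$.

Let $S$ be an integral scheme, dominant and of finite type over $\ZZ$, with generic point $\mu$. Let $X/S$ be smooth of relative dimension $n$, and let $M$ be a coherent $D_{X/S}$-module with $M_\mu$ holonomic. Confirming a conjecture of Kontsevich \cite{Ko}, Bitoun \cite[Theorem 2.2.1]{Bi} proved that the $p$-support of $M_s$ is Lagrangian for the closed points $s$ of some dense open subset of $S$. His theorem does not identify this subset, and says nothing about the other points.

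We treat every closed point $s$ at which $M$ is flat over $S$. If $S$ is the spectrum of a ring of integers and $M$ is torsion-free, these are all the closed points. Let $p$ be the characteristic of $s$, and let $e(M)$ be the Bernstein multiplicity of $M_\mu$, computed in affine charts (Definition \ref{defi:e}). We prove the following.

\begin{enumerate}[(a)]
\item (Theorem \ref{thm:main}) Every component $Z$ of the $p$-support of $M_s$ has dimension $n$, and
$$p^{r_Z}\mid \ell_Z,\qquad p^{r_Z}\leq e(M).$$
If $r_Z>0$ and $S$ is smooth over $\ZZ$ at $s$, then $2p^{r_Z}\leq e(M)$. In particular, Bitoun's theorem holds on the whole flat locus of $M$ in $S[1/e(M)!]$.

\item (Theorem \ref{thm:sharp}) Both inequalities are attained, for every odd $p$, every $r\geq1$ and every $n\geq 2r$.

\item (Theorem \ref{thm:all}) Every integral $n$-dimensional closed subvariety of $T^*_{\bA^n_{\mathbb{F}_p}}$ is a component of the $p$-support of some $M$ which is flat over $S=\Spec\ZZ$.

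\item (Theorem \ref{thm:level}, Corollary \ref{cor:car}) On affine space, the divisibility and the bound $p^{r_Z}\leq e$ hold for Berthelot's differential operators of every level $m$. If $p>e$, the characteristic varieties of all levels are Lagrangian.
\end{enumerate}

For example, take a module of multiplicity $8$ over the Weyl algebra of a number field, and any finitely generated lattice in it. Whatever the coefficients of its equations, the $p$-support is Lagrangian or empty at all places above $p\geq11$. The symplectic form has rank at most $2$ on it at the places above $3$, $5$ and $7$.

The closest earlier results concern the case in which $\ell_Z$ is prime to $p$. Van den Bergh \cite[Proposition 4.2]{vdB} proves involutivity in that case, given a lifting over an unramified base modulo $p^2$. Etingof \cite[Corollary 2.6]{Et} proves that an integrable connection of rank less than $p$ has Lagrangian $p$-support if it lifts to an Artinian ring in which $p\neq0$. Both deduce Bitoun's theorem after shrinking $S$. Etingof also gives a non-Lagrangian connection of rank $p$ which lifts to $\ZZ[\sqrt p]/p^2$ \cite[Example 2.4]{Et}. Our example for (b) uses $\sqrt p$ and a cyclic shift as his does, but it exists in characteristic zero. The arguments of \cite{vdB} and \cite{Et} rest on a trace, and give no information when $p\mid\ell_Z$. The main point of (a) is to control that case.

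We do not determine the best bound in terms of $e(M)$ for $p=2$, although the divisibility is optimal there too. We make no claim about non-holonomic modules.

\subsection{Survey of the proofs}

We reduce (a) to the Weyl algebra over a complete discrete valuation ring. There the dimension and the degree of the $p$-support are controlled by duality and by the Bernstein filtration, as in \cite{Bi}. Section \ref{sec:dim} shows that flatness of $M$ is enough for this.

For the divisibility, we make $Z$ generically \'etale over the base by a linear symplectic transformation, a device of Bernstein also used in \cite{Et}. We then push $M$ forward by $x\mapsto x^p$ and complete. The result has a direct summand $V$ which is a connection of rank exactly $\ell_Z$ over a $p$-adic function field. Its leading term is $\alpha/p$, for a $1$-form $\alpha$ with $d\alpha=-\omega|_Z$.

There are now two cases. If the Taylor series of $\End V$ converge on the open unit polydisc, then $V$ is close to a scalar connection, and integrability gives $d\alpha=0$. Otherwise $\End V$ has a horizontal automorphism of order $p$. Then $V$ either decomposes, or splits into $p$ summands of equal rank over an extension of degree $p$. Such an extension lowers the rank of $d\alpha$ by at most $2$, and we conclude by induction. The tools come from the theory of $p$-adic differential equations \cite{Ke1}. The decompositions we use are versions of the refined decompositions of Kedlaya and Xiao \cite{Ke1,Xi}, and the idea that they produce finite $p$-groups of symmetries is in \cite[\S\S1.1, 2.3]{Ke2}.

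Section \ref{sec:opt} contains the constructions for (b) and (c). In Section \ref{sec:level} we reduce (d) to level zero.

\subsection{Conventions}

Modules are left modules unless stated otherwise. We write $A_n(R)$ for the Weyl algebra over a ring $R$. Throughout, $O$ is a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ of characteristic zero, and algebraically closed residue field $k$ of characteristic $p$. A bar denotes reduction modulo $\pi$. To \emph{enlarge} $K$ is to replace it by a finite extension and to extend scalars.

\section{Statement of the main result and reductions}

\subsection{Definitions}

Let $Y$ be as in the introduction, $N$ a coherent $D_Y$-module, and $Z$ a component of its $p$-support, with generic point $z$. We set
$$\ell_Z=p^{-n}\operatorname{length}_{\mathcal{O}_{T^*_{Y'},z}}N_z .$$
This is a positive integer by Morita theory. We denote by $2r_Z$ the rank of the symplectic form $\omega$ restricted to the reduced variety $Z$, at $z$. Both numbers are unchanged by extension to a larger perfect field.

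A holonomic module over the $N$-th Weyl algebra of a field of characteristic zero has \emph{multiplicity} $e$ if its good filtrations for the Bernstein filtration have Hilbert function $ej^N/N!+O(j^{N-1})$.

\begin{defi}\label{defi:e}
A chart of $X/S$ is a closed immersion $i:X_0\to\bA^N_{S_0}$ over $S$, where $X_0\subset X$ and $S_0\subset S$ are affine open subsets. We let $e(M)$ be the least $e$ such that $X$ is covered by charts in which $(i_\mu)_+M_\mu$ has multiplicity at most $e$.
\end{defi}

This number depends only on $X/S$ and $M_\mu$. For $X=\bA^n_S$ it is at most the multiplicity of $M_\mu$.

\subsection{The statement}

\begin{thm}\label{thm:main}
Let $S$ be integral, dominant and of finite type over $\ZZ$, let $X/S$ be smooth of relative dimension $n$, and let $M$ be a coherent $D_{X/S}$-module with holonomic generic fiber. Let $s$ be a closed point of $S$, of characteristic $p$, such that $M\otimes\mathcal{O}_{S,s}$ is flat over $\mathcal{O}_{S,s}$. Let $Z$ be an irreducible component of the $p$-support of $M_s$. Then:
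\begin{enumerate}[(i)]
\item $\dim Z=n$ and $\ell_Z\leq e(M)$;
\item $p^{r_Z}$ divides $\ell_Z$;
\item if $r_Z>0$ and $S$ is smooth over $\ZZ$ at $s$, then $2p^{r_Z}\leq e(M)$.
\end{enumerate}
In particular $Z$ is Lagrangian if $p>e(M)$. It is also Lagrangian if $2p>e(M)$ and $S$ is smooth over $\ZZ$ at $s$.
\end{thm}

The flatness hypothesis holds on a dense open subset of $S$, by generic freeness applied to a graded module of $M$. It cannot be omitted, since one may add to $M$ any coherent $D_{X_s}$-module.

\begin{rem}\label{rem:bundle}
If $M$ is a vector bundle of rank $N$ with an integrable connection, then $M_s$ has rank $p^nN$ over $X_s'$ and $Z$ is finite over $X'_s$. So $\ell_Z\leq N$, and (ii) gives $p^{r_Z}\leq N$ at every closed point of $S$.
\end{rem}

\subsection{Reduction to the Weyl algebra over $O$}\label{subsec:red}

The theorem is local on $X$, so we may assume that $X$ is itself a chart $i:X\to\bA^N_S$. Put $c=N-n$. In \'etale coordinates in which $X$ is given by $y_1=\dots=y_c=0$, we have $i_+M=M[\partial_{y_1},\dots,\partial_{y_c}]$. So $i_+M$ is flat at $s$, and its formation commutes with base change.

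As in \cite[\S2.4]{Bi}, the $p$-support of $(i_+M)_s$ is the inverse image of that of $M_s$ under
$$X_s'\times_{\bA^N}T^*_{\bA^N}\longrightarrow T^*_{X_s'}.$$
This is an affine bundle of rank $c$, on whose source the pullbacks of the two symplectic forms agree. Hence the components correspond, their dimensions increase by $c$, and $r_Z$ is unchanged. Lengths are multiplied by $p^c$, so $\ell_Z$ is unchanged too. We may therefore assume that $X=\bA^n_S$.

Choose a discrete valuation ring in the function field of $S$ which dominates $\mathcal{O}_{S,s}$. Extend it, keeping the uniformizer, to a complete one $O$ with algebraically closed residue field. If $S$ is smooth over $\ZZ$ at $s$, then $\mathcal{O}_{S,s}$ is regular and $p\notin\mathfrak{m}_s^2$. In this case we take the $\mathfrak{m}_s$-adic order as valuation, so that $\pi=p$. After base change to $O$ we are in the following situation.

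\begin{quote}
$(*)$\quad $A=A_n(O)$, and $M$ is a finitely generated $A$-module without $\pi$-torsion such that $M\otimes K$ is holonomic of multiplicity $e$.
\end{quote}

The center of $\bar A$ is $C=k[u_1,\dots,u_n,v_1,\dots,v_n]$, where $u_i=x_i^p$ and $v_i=\partial_i^p$. The symplectic form is $\omega=\sum dv_i\wedge du_i$.

\section{Dimension and degree of the $p$-supports}\label{sec:dim}

We assume $(*)$ throughout this section.

\subsection{The degree}

\begin{prop}\label{prop:degree}
The support of the $C$-module $\bar M$ has dimension at most $n$. Its components of dimension $n$ satisfy $\sum_Z\ell_Z\deg Z\leq e$.
\end{prop}

\begin{proof}
Fix generators of $M$. Let $\Gamma_j\subset M$ be obtained by applying to them the elements of $A$ of Bernstein degree at most $j$. It is a finitely generated torsion-free $O$-module, hence free, of rank $ej^n/n!+O(j^{n-1})$.

For some $j_0$, the image $G$ of $\Gamma_{j_0}$ generates $\bar M$ over $C$. Let $C_j\subset C$ be the space of polynomials of degree at most $j$. Then $C_jG$ lies in the image of $\Gamma_{pj+j_0}$, so
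$$\dim_kC_jG\leq ep^nj^n/n!+O(j^{n-1}).$$
The $C_jG$ form a good filtration of the $C$-module $\bar M$. So its support has dimension at most $n$, and the coefficient of $j^n/n!$ in its Hilbert polynomial is $\sum_Zp^n\ell_Z\deg Z$.
\end{proof}

\subsection{Equidimensionality}

\begin{prop}\label{prop:pure}
Every component of the support of $\bar M$ has dimension $n$.
\end{prop}

\begin{proof}
Let $z$ be the generic point of a component of codimension $c$. By Proposition \ref{prop:degree} it is enough to exclude $c>n$. The algebra $\bar A$ is Azumaya over the regular ring $C$, and $\bar M_z$ is nonzero of finite length. So $\Ext^j_{\bar A}(\bar M,\bar A)_z$ is nonzero exactly for $j=c$.

Put $T^j=\Ext^j_A(M,A)$. As $M$ has no $\pi$-torsion, there are exact sequences
$$0\to T^j/\pi T^j\to \Ext^j_{\bar A}(\bar M,\bar A)\to T^{j+1}[\pi]\to0 .$$
Taking $j=c-1$ and $j=c+1$, we see that $T^c[\pi]$ and $T^{c+1}/\pi T^{c+1}$ vanish at $z$.

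Suppose that $c>n$. By holonomicity, the finitely generated modules $T^c$ and $T^{c+1}$ are killed by a power of $\pi$. Such a module $T$ has a finite filtration whose steps are quotients of $T/\pi T$, and another whose steps are submodules of $T[\pi]$. Hence $T/\pi T$ and $T[\pi]$ have the same support. So both outer terms of the sequence for $j=c$ vanish at $z$, a contradiction.
\end{proof}

\section{Connections over $p$-adic function fields}

\subsection{Statement}

We call \emph{admissible} a complete discretely valued extension $F$ of $K$ with uniformizer $\pi$, whose residue field $\bar F$ is finitely generated of transcendence degree $n$ over $k$. Lift a separating transcendence basis of $\bar F$ to elements $t_1,\dots,t_n$ of the valuation ring $O_F$. Then $F$ is a finite unramified extension of the completion of $K(t)$ for the Gauss norm. The continuous $O$-derivations of $O_F$ have the basis $\partial_i=\partial/\partial t_i$.

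Admissibility is preserved by finite unramified extensions and by enlarging $K$. If $F'/F$ is any finite extension, then the compositum $F'K'$ is admissible over $K'$ for some finite extension $K'/K$. This is Epp's theorem (\cite{Ep}, \cite[Tag 09F9]{St}), which applies because $k$ is the largest perfect subfield of $\bar F'$.

A \emph{connection} over $F$ is a finite-dimensional $F$-vector space $V$ with commuting operators $\nabla_i$ satisfying the Leibniz rule with respect to the $\partial_i$. A \emph{lattice} is a finitely generated $O_F$-submodule spanning $V$.

\begin{defi}
Let $\alpha=\sum\alpha_idt_i\in\Omega^1_{\bar F/k}$. A connection $V$ is of type $\alpha$ if it has a lattice $L$, stable under the $p\nabla_i$, such that each $p\nabla_i-\alpha_i$ is nilpotent on $\bar L$.
\end{defi}

The $p\nabla_i$ induce commuting $\bar F$-linear operators on $\bar L$. So the definition does not depend on the coordinates. It is also preserved by extension of scalars to a larger admissible field, with $\alpha$ replaced by its pullback. Subconnections inherit it, by intersecting with $L$.

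\begin{thm}\label{thm:local}
If $V$ is of type $\alpha$ and $d\alpha$ has rank $2r$, then $p^r$ divides $\dim_FV$.
\end{thm}

\subsection{Lifting eigenspaces}

Let $\hbar\in O$ be nonzero, and let $L$ be a lattice in a connection which is stable under the operators $D_i=\hbar\nabla_i$. Since $\partial_i^p=0$ on $\bar F$, the $D_i^p$ are commuting $\bar F$-linear operators on $\bar L$. After a finite unramified extension of $F$, their eigenvalues are purely inseparable over $\bar F$. Then, for a large power $q$ of $p$, the $D_i^q$ are simultaneously diagonalizable with eigenvalues in $\bar F^p$. The joint eigenspaces $\bar L_w$, for $w\in\bar F^n$, are stable under the $D_i$.

\begin{lmm}\label{lmm:lift}
The decomposition $\bar L=\bigoplus\bar L_w$ lifts to a decomposition $L=\bigoplus L_w$ into $O_F$-submodules stable under the $D_i$. If $L$ is an $O_F$-algebra on which the $D_i$ are derivations, then $L_wL_{w'}\subset L_{w+w'}$.
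\end{lmm}

\begin{proof}
Let $P$ and $P'$ be finite free $O_F$-modules with operators $D$ satisfying the Leibniz rule for $\hbar\partial_i$. Suppose that $D^q$ acts on their reductions by distinct scalars $a$ and $a'$. On $\Hom(\bar P,\bar P')$ the operator $\phi\mapsto D\phi-\phi D$ has $q$-th power $a'-a$, so it is bijective. In particular, no nonzero $O_F$-linear map $P\to P'$ commutes with $D$.

Choose a basis of $L$ adapted to the eigenspaces of $D_1^q$, and let $G$ be the matrix of $D_1$. Suppose that $G$ is block diagonal modulo $\pi^j$, as it is for $j=1$. The change of basis $1+\pi^jU$ adds $\pi^j(\hbar\partial_1U+[G,U])$ to $G$ modulo $\pi^{j+1}$. By the bijectivity above, we can choose $U$ so that $G$ becomes block diagonal modulo $\pi^{j+1}$. In the limit we obtain a decomposition stable under $D_1$.

The off-diagonal blocks of the other $D_i$ are $O_F$-linear and commute with $D_1$, so they vanish. We repeat the construction on each summand with $D_2,\dots,D_n$.

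Finally, $D_i^q$ acts on $\bar L_w\otimes\bar L_{w'}$ by $w_i+w_i'$. So the component $L_w\otimes L_{w'}\to L_{w''}$ of the multiplication vanishes unless $w''=w+w'$.
\end{proof}

\subsection{The algebra of endomorphisms}

Let $E\neq0$ be a finite-dimensional $F$-algebra with a connection acting by derivations. Fix a norm on $E$. Let $R(E)$ be the supremum of the $\rho\leq1$ such that $\rho^{|I|}|\nabla^Ix/I!|\to0$ for all $x\in E$. Put $\varpi=|p|^{1/(p-1)}$. By the Leibniz rule, $\varpi/R(E)$ is the largest of the spectral radii $\sigma_i$ of the $K$-linear operators $\nabla_i$.

We use the theorem of Christol and Dwork in the following form \cite[Theorems 5.4.2, 6.5.3]{Ke1}. For each $i$ there is a cyclic vector $x$ for $\nabla_i$. If $N=\dim E$ and $\nabla_i^Nx=\sum_{j<N}a_j\nabla_i^jx$, then
\begin{equation}\label{eq:CD}
\max(1,\sigma_i)=\max\bigl(1,\max_j|a_j|^{1/(N-j)}\bigr).
\end{equation}

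\begin{prop}\label{prop:auto}
Suppose that $R(E)<1$. After enlarging $K$ and making a finite unramified extension of $F$, the $F$-algebra $E$ has a horizontal automorphism of order $p$.
\end{prop}

\begin{proof}
We may assume that $\mu_p\subset K$. Suppose first that $R(E)\leq\varpi$, that is, $\sigma:=\max\sigma_i\geq1$. By \eqref{eq:CD}, after enlarging $K$ there is $\hbar\in O$ with $|\hbar|=1/\sigma$. Moreover $D_i=\hbar\nabla_i$ preserves the lattice spanned by the $D_i^jx$, $j<N$, for $x$ a cyclic vector for $\nabla_i$. So the powers of each $D_i$ are bounded. As the $D_i$ commute, they preserve a common lattice $L_0$. They then preserve the order $L=\{y\in E: yL_0\subset L_0\}$.

Apply Lemma \ref{lmm:lift} to $L$. Some $D_i$ has spectral radius $1$, and so is not nilpotent on $\bar L$. Hence $L_{w_0}\neq0$ for some $w_0\neq0$. Choose a character $\chi$ of the additive group $\bar F^n$, with values in $\mu_p$, such that $\chi(w_0)\neq1$. Multiplication by $\chi(w)$ on $L_w$ defines the required automorphism.

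Now suppose that $\varpi<R(E)<1$. We pass to the Frobenius antecedent, as in \cite[Chapter 10]{Ke1}. Let $F_1\subset F$ be the unramified extension of the completion of $K(t_1^p,\dots,t_n^p)$ with residue field $\bar F^p$. Then $F/F_1$ is Galois with group $\mu_p^n$. Since $|\zeta_i-1|\leq\varpi<R(E)$, the Taylor series
$$\zeta\cdot y=\sum_I\bigl((\zeta-1)t\bigr)^I\,\nabla^Iy/I!\qquad(\zeta\in\mu_p^n)$$
converge. They define a semilinear action on $E$ by ring automorphisms which commute with the $t_i\nabla_i$. The invariants form an $F_1$-algebra $E_1$ with a connection, and $E=F\otimes_{F_1}E_1$.

We claim that $R(E_1)\leq R(E)^p$. If $\varpi\leq\rho\leq1$ and $|\tau_i|\leq\rho$, then $|(t_i+\tau_i)^p-t_i^p|\leq\rho^p$. So if also $\rho^p<R(E_1)$, the Taylor series of a basis of $E_1$ converge on the polydisc of radius $\rho$ in the coordinates $t$. This gives $\rho\leq R(E)$, and the claim follows.

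After finitely many such steps we are in the first case. The automorphism found there extends to $E$ by extension of scalars.
\end{proof}

\begin{prop}\label{prop:scalar}
Let $V\neq0$ be a connection with $R(\End V)=1$. After enlarging $K$, there is a basis of $V$ in which $\nabla_i=\partial_i+\lambda_i+G_i$, where the $\lambda_i$ lie in $F$ and the matrices $G_i$ satisfy $|G_i|^2<|p|^{-1}$.
\end{prop}

\begin{proof}
Enlarge $K$ so that $|\pi|^4>|p|$, and put $E=\End V$. The series $g_a=\sum_Ia^I\nabla^I/I!$, for $a\in(\pi O)^n$, form a uniformly bounded group of ring automorphisms of $E$ which preserve $O_F$. The intersection of the images of an $O_F$-order under all the $g_a$ is therefore a stable order.

Ascending chains of orders in $E$ are finite, so we can choose $\Lambda$ maximal among the stable orders. Its radical $J$ is stable. Hence so is the order $\{y:yJ\subset J\}\supset\Lambda$, which must then equal $\Lambda$. An order with this property is hereditary, and in a suitable basis of $V$ it consists of the matrices over $O_F$ which are block upper triangular modulo $\pi$ \cite[\S39]{Re}. Thus $\pi\Gamma\subset\Lambda\subset\Gamma$, where $\Gamma$ is the ring of all matrices over $O_F$.

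For $y\in\Lambda$, the series $\sum_jb^j\pi^j\nabla_i^jy/j!$ takes values in $\Lambda$ for all $b\in O$. Since $k$ is infinite, its coefficients lie in $\Lambda$. So $\pi\nabla_i$ preserves $\Lambda$, and $\pi^2\nabla_i$ preserves $\Gamma$. If $B_i$ is the matrix of $\nabla_i$ on $V$, this says that $[\pi^2B_i,\Gamma]\subset\Gamma$. Hence $B_i\in F+\pi^{-2}\Gamma$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We argue by induction on $\dim V\geq1$, for all $K$, $F$ and $\alpha$. Enlarging $K$ and making unramified extensions of $F$ do not change $r$.

Suppose that $R(\End V)=1$, which is the case if $\dim V=1$. Take the basis of Proposition \ref{prop:scalar}, and lift $\alpha_i$ to $\tilde\alpha_i\in O_F$. The operator
$$p\nabla_i-\tilde\alpha_i=(p\lambda_i-\tilde\alpha_i)+(p\partial_i+pG_i)$$
is topologically nilpotent, and its second term has norm less than $1$. If $|p\lambda_i-\tilde\alpha_i|\geq1$, it would decrease the norm of no vector. So $p\lambda_i$ lies in $O_F$ and lifts $\alpha_i$. Integrability gives
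$$p(\partial_i\lambda_j-\partial_j\lambda_i)=-p\bigl(\partial_iG_j-\partial_jG_i+[G_i,G_j]\bigr),$$
and the right side has norm less than $1$. Thus $d\alpha=0$ and $r=0$.

Suppose now that $R(\End V)<1$. By Proposition \ref{prop:auto} we may assume that $\End V$ has a horizontal automorphism of order $p$, and that $\mu_p\subset K$. This automorphism is conjugation by a nonscalar $T$ with $T^p=c\in F^\times$. Horizontality says that $T^{-1}\nabla_i(T)$ is a scalar, and differentiating $T^p=c$ shows that this scalar is $\partial_ic/(pc)$.

Put $F'=F(c^{1/p})$. After enlarging $K$, it is admissible, of degree $1$ or $p$ over $F$. The endomorphism $c^{-1/p}T$ of $V\otimes F'$ is horizontal, nonscalar and of order $p$. So its eigenspaces are proper subconnections, whose type is the pullback $\alpha'$ of $\alpha$.

If $F'=F$, then by induction $p^r$ divides the dimension of each eigenspace, and hence that of $V$.

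If $[F':F]=p$, the Galois group permutes the $p$ eigenspaces transitively, so each has dimension $(\dim V)/p$. The extension $\bar F'/\bar F$ has degree $p$. So the map $\bar F'\otimes\Omega^1_{\bar F/k}\to\Omega^1_{\bar F'/k}$ between $n$-dimensional spaces has a cokernel, and hence a kernel, of dimension at most $1$. It follows that $d\alpha'$ has rank at least $2r-2$. If $r\geq1$, then by induction $p^{r-1}$ divides $(\dim V)/p$.
\end{proof}

\section{The rank of the symplectic form}

\subsection{The connection attached to a component}\label{subsec:attach}

We return to $A=A_n(O)$. The group $Sp_{2n}(O)$ acts on $A$ and surjects onto $Sp_{2n}(k)$. In $\bar A$, the $p$-th power of $\sum(a_ix_i+b_i\partial_i)$ is $\sum(a_i^pu_i+b_i^pv_i)$ up to an additive constant. So every linear symplectic transformation of $\Spec C$ is induced, up to a translation, by an automorphism of $A$.

An $n$-dimensional linear subspace on which $\omega$ has rank $2r$ is conjugate under $Sp_{2n}(k)$ to
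\begin{equation}\label{eq:normal}
\{u_i=v_i=0\ \text{ for } r<i\leq 2r,\qquad v_i=0\ \text{ for } i>2r\}.
\end{equation}

\begin{prop}\label{prop:divide}
Let $M$ be an $A$-module without $\pi$-torsion. Suppose that $\bar M$ is finitely generated over $C$, with support of dimension $n$. Then $p^{r_Z}\mid\ell_Z$ for every $n$-dimensional component $Z$.
\end{prop}

\begin{proof}
The $n$ functions $u_i+u_{r+i}$, $v_i-v_{r+i}$ $(i\leq r)$ and $u_i$ $(i>2r)$ Poisson commute, and they are coordinates on \eqref{eq:normal}. Apply this to the tangent space at a smooth point of $Z$. After an automorphism of $A$, we may thus assume that $k(Z)$ is a finite separable extension of $k(u)$. Let $\beta_i\in k(Z)$ be the restriction of $v_i$.

Regard $M$ as a module over $O[u]$, with $u_i=x_i^p$. Let $L$ be the $\pi$-adic completion of its localization at the prime ideal $(\pi)$. It has no $\pi$-torsion, and $\bar L=k(u)\otimes_{k[u]}\bar M$ is finite-dimensional. So $L$ is finite free over the valuation ring of the completion $F_0$ of $K(u)$. The operators $h_i=x_i\partial_i$ commute, and $[h_i,f]=pu_i\,\partial f/\partial u_i$ for $f\in O[u]$. They therefore extend to $L$, and
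$$p\nabla_i=u_i^{-1}h_i$$
defines a connection on $L[1/p]$.

Let $F/F_0$ be a finite unramified extension whose residue field contains $k(Z)$ and elements $\eta_i$ with
$$\eta_i^p-\eta_i=u_i\beta_i .$$
We take $F$ large enough for Lemma \ref{lmm:lift} to apply to $O_F\otimes L$ with $\hbar=p$. The operators $x_i$, $h_i$ and $v_i$ act linearly on $\bar F\otimes\bar L$, and $h_i^p-h_i=u_iv_i$.

Since $k(Z)/k(u)$ is separable, the joint generalized eigenspace of the $v_i$ for the eigenvalues $\beta_i$ has dimension $p^n\ell_Z$. It is the direct sum of the joint generalized eigenspaces of the $h_i$ for the eigenvalues $\eta+j$, with $j\in\mathbb{F}_p^n$. The $x_i$ are invertible and satisfy $h_jx_i=x_i(h_j+\delta_{ij})$, so they permute these $p^n$ spaces transitively. Each therefore has dimension $\ell_Z$.

By Lemma \ref{lmm:lift}, the space with eigenvalue $\eta$ lifts to a lattice in a subconnection $V$. This $V$ has dimension $\ell_Z$ and type $\alpha=\sum\eta_i\,du_i/u_i$. As $d\eta_i=-d(u_i\beta_i)$, we have
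$$d\alpha=-\sum d\beta_i\wedge du_i=-\omega|_Z .$$
The extension $\bar F/k(Z)$ is separable, so this form has rank $2r_Z$. Theorem \ref{thm:local} gives the result.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Subsection \ref{subsec:red} we may assume $(*)$, with $e\leq e(M)$. Part (i) follows from Propositions \ref{prop:degree} and \ref{prop:pure}, and part (ii) from Proposition \ref{prop:divide}.

For (iii) we may assume that $\pi=p$. Suppose that $r=r_Z>0$ and $e<2p^r$. Since $p^r\mid\ell_Z$ and $\ell_Z\deg Z\leq e$, we have $\ell_Z=p^r$ and $\deg Z=1$. So we may assume that $Z$ is a translate of \eqref{eq:normal}.

The algebra $\bar A\otimes_Ck(Z)$ is a tensor product of $n$ central simple algebras of degree $p$. Those with $i>r$ are split, because $v_i$ is constant on $Z$ and so $\partial_i-v_i^{1/p}$ is a nonzero nilpotent. The product of those with $i\leq r$ is the skew field of fractions of $A_r(k(u_{2r+1},\dots,u_n))$, which has degree $p^r$. Hence the simple module of $\bar A\otimes_Ck(Z)$ has dimension $p^{n+r}$. This is the length of $\bar M_z$ over $C_z$, where $z$ is the generic point of $Z$. So $\bar M_z$ is simple, and is killed by the ideal $I_Z$ of $Z$.

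Following \cite[Lemma 2]{BK}, put $\{a,b\}=p^{-1}[\tilde a,\tilde b]\bmod p$ for $a,b\in C$ with lifts $\tilde a,\tilde b\in A$. This is a biderivation of $C$ with $\{u_i,v_i\}=1$. If $a$ and $b$ kill $\bar M$, then $[\tilde a,\tilde b]M\subset p^2M$. As $M$ has no $p$-torsion, $\{a,b\}$ then kills $\bar M$.

Choose constants such that $f=u_{r+1}-a_0$ and $g=v_{r+1}-b_0$ lie in $I_Z$. There is $c\notin I_Z$ such that $cf$ and $cg$ kill $\bar M$. Then $\{cf,cg\}$ kills $\bar M$, so it lies in $I_Z$. But $\{cf,cg\}\equiv c^2$ modulo $I_Z$, a contradiction.
\end{proof}

\section{Optimality}\label{sec:opt}

In this section $\pi=\sqrt p$.

\subsection{The bounds are attained}

\begin{thm}\label{thm:sharp}
Let $p$ be a prime, $r\geq1$ and $n\geq2r$. There is a finitely generated $A_n(\ZZ[\pi])$-module, free over $\ZZ[\pi]$ and with holonomic generic fiber, whose $p$-support at $(\pi)$ is a linear subspace $Z$ with $r_Z=r$ and $\ell_Z=p^r$. If $p$ is odd, its generic fiber has multiplicity $p^r$. As an $A_n(\ZZ)$-module, it then has the same $p$-support and multiplicity $2p^r$.
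\end{thm}

\begin{proof}
We first take $r=1$ and $n=2$. Let $B=A_1(\ZZ[\pi])$, with generators $X,Y$ such that $[Y,X]=1$, and put $H=XY$. Let $M$ be the free right $B$-module with basis $e_j$, $j\in\ZZ/p$. Define $B$-linear endomorphisms by
$$x_1e_j=e_{j+1}a_j,\qquad \partial_1e_{j+1}=e_jb_j,$$
where
$$(a_j,b_j)=\begin{cases}(1,\ pH+j+1)&0\leq j\leq p-2,\ j\text{ even},\\
(pH+j+1,\ 1)&0\leq j\leq p-2,\ j\text{ odd},\\
(\pi X,\ \pi Y)&j=p-1.\end{cases}$$
For $0\leq j\leq p-1$ we have $\partial_1x_1e_j=e_j(pH+j+1)$ and $x_1\partial_1e_j=e_j(pH+j)$. So $[\partial_1,x_1]=1$. Let $x_2$ and $\partial_2$ be right multiplication by $Y$ and by $X$ respectively. This makes $M$ an $A_2(\ZZ[\pi])$-module. It is finite over $B$ and its generators raise degrees by a bounded amount, so its generic fiber is holonomic.

Both $x_1^p$ and $\partial_1^p$ vanish on $M/\pi M$, which is free of rank $p^3$ over $\mathbb{F}_p[x_2^p,\partial_2^p]$. So the $p$-support is the symplectic plane $\{u_1=v_1=0\}$, with multiplicity $p$.

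Let $p$ be odd. For $0\leq j\leq p-1$, give $e_j$ degree $0$ if $j$ is even and degree $1$ if $j$ is odd. Give $X$ and $Y$ degree $1$. The formulas show that $x_1$ and $\partial_1$ raise degrees by at most $1$. We obtain a good filtration for the Bernstein filtration, whose graded module is free of rank $p$ over $\ZZ[\pi][X,Y]$. So the multiplicity is $p$.

In general, take the external tensor product of $r$ copies of $M$ with $\ZZ[\pi][x_{2r+1},\dots,x_n]$. Restriction of scalars to $\ZZ$ doubles the multiplicity. It does not change the support, since $\pi^2=p$.
\end{proof}

\begin{rem}
The bound of Remark \ref{rem:bundle} is also attained for odd $p$. In the example with $n=2$, the operators $x_1+\partial_2$ and $\partial_1+x_2$ commute, and a linear symplectic transformation makes them the coordinates. Modulo $\pi$ the symbols of $x_1$ and $\partial_1$ are nilpotent. So the symbols of the new coordinates form a system of parameters of the Cohen--Macaulay module $\operatorname{gr}M/\pi$, which is then free of rank $p$ over them. By Nakayama's lemma, $M$ becomes over $\ZZ_{(p)}[\pi]$ an integrable connection of rank $p$ on $\bA^2$. Products give rank $p^r$.
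\end{rem}

\subsection{Every subvariety occurs}

\begin{thm}\label{thm:all}
Let $Z\subset\Spec\mathbb{F}_p[u,v]$ be an integral closed subvariety of dimension $n$. There is a cyclic $A_n(\ZZ)$-module, flat over $\ZZ$ and with holonomic generic fiber, such that $Z$ is a component of its $p$-support.
\end{thm}

\begin{proof}
Let $Y\subset Z$ be a dense affine open subset with \'etale coordinates $\tau_1,\dots,\tau_n$. Lift $\mathcal{O}(Y)$ to an \'etale $\ZZ_{(p)}[\pi][\tau]$-algebra $R$. Lift $u_i|_Y$ and $v_i|_Y$ to $a_i,b_i\in R$. Put
$$R'=R[y_1,\dots,y_n]/(y_i^p-\pi\tau_i).$$
This ring has no $\ZZ$-torsion, and the $y_i$ are \'etale coordinates on $R'\otimes\mathbb{Q}$. Since $\partial\tau_i/\partial y_i=\pi y_i^{p-1}$, the derivations $\partial/\partial y_i$ preserve $R'$ and send $R$ into $\pi R'$.

Put $x_i=a_i+y_i$. The Jacobian $J=\det(\partial x_i/\partial y_j)$ is congruent to $1$ modulo $\pi$. On $N=R'[1/J]$ we thus have derivations $\partial/\partial x_i$, congruent to $\partial/\partial y_i$ modulo $\pi$. Make $N$ an $A_n(\ZZ)$-module by letting $\partial_i$ act as $\partial/\partial x_i+\partial G/\partial x_i$, where $G=\sum b_jy_j$. Then $N\otimes\mathbb{Q}$ is the direct image of a connection of rank one under an affine \'etale map to $\bA^n_{\mathbb{Q}}$. So it is holonomic.

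On $N/\pi N=\mathcal{O}(Y)[y]/(y_i^p)$, the operator $\partial_i$ acts as $\partial/\partial y_i+b_i$. Hence $u_i$ and $v_i$ act as $a_i^p$ and $b_i^p$. A polynomial $f\in\mathbb{F}_p[u,v]$ therefore sends $1$ to $(f|_Y)^p$, and the annihilator of $1$ is the ideal of $Z$.

Let $M=A_n(\ZZ)\cdot1\subset N$. The image of $M/pM$ in $N/\pi N$ contains $1$, so the $p$-support of $M$ contains $Z$. By Theorem \ref{thm:main}(i), $Z$ is a component.
\end{proof}

\section{Differential operators of higher level}\label{sec:level}

\subsection{The supports of level $m$}

Fix $m\geq0$, and put $Q=p^m$, $q=p^{m+1}$ and $\partial_i^{[j]}=\partial_i^j/j!$. Berthelot's ring $A^{(m)}\subset A_n(K)$ is generated over $O$ by the $x_i$ and the $\partial_i^{[j]}$ with $j<q$. It is Noetherian \cite{Be1}. Its reduction is an Azumaya algebra of degree $q^n$ over its center $k[u,v]$, where now $u_i=x_i^q$ and $v_i=(\partial_i^{[Q]})^p$. These last facts are due to Berthelot and Kaneda; see \cite[\S3]{GLQ}.

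Let $N$ be a holonomic $A_n(K)$-module of multiplicity $e$, and let $M\subset N$ be a finitely generated $A^{(m)}$-submodule which spans $N$. For a component $Z$ of the support of $\bar M$ in $\Spec k[u,v]$, define $\ell_Z$ as the generic length divided by $q^n$, and $r_Z$ as before.

\begin{thm}\label{thm:level}
For every $m$, each component $Z$ has dimension $n$ and satisfies $p^{r_Z}\mid\ell_Z$. Moreover $\sum_Z\ell_Z\deg Z\leq e$.
\end{thm}

\begin{proof}
The proofs of Propositions \ref{prop:degree} and \ref{prop:pure} apply with $q$ in place of $p$. For the divisibility we use an explicit form of Berthelot's Frobenius descent (see \cite{Be2}). The completion $\hat A^{(m)}$ acts faithfully on the completed polynomial ring $O\langle x\rangle$.

Consider first one variable, and put $h=x\partial$. Since $\binom hj=x^j\partial^{[j]}$, the ring $A^{(m)}$ contains every integer-valued polynomial in $h$ of degree less than $q$. Let $\varepsilon_0=\binom{h-1}{Q-1}$. By Lucas' theorem, its value at an integer is congruent modulo $p$ to $1$ on the multiples of $Q$, and to $0$ elsewhere. As $2Q-2<q$, we get $\varepsilon_0^2-\varepsilon_0\in pA^{(m)}$. So $\varepsilon=\lim_j\varepsilon_0^{p^j}$ is an idempotent of $\hat A^{(m)}$. It projects $O\langle x\rangle$ onto $O\langle y\rangle$, where $y=x^Q$, and it commutes with $x^Q$ and $\partial^{[Q]}$.

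The element $\varepsilon\varepsilon_0$ is congruent to $\varepsilon$ modulo $p$, so it is invertible in $\varepsilon\hat A^{(m)}\varepsilon$. We have $\partial^{[Q]}y^a=a\binom{Qa-1}{Q-1}y^{a-1}$. Hence $\delta=\partial^{[Q]}(\varepsilon\varepsilon_0)^{-1}$ acts on $O\langle y\rangle$ as $d/dy$. Thus $[\delta,\varepsilon y]=\varepsilon$, and modulo $p$ we have $(\varepsilon y)^p=\varepsilon u$ and $\delta^p=\varepsilon v$.

In $n$ variables, let $\varepsilon$ be the product of these idempotents. We obtain a ring homomorphism $A_n(O)\to\varepsilon\hat A^{(m)}\varepsilon$ which matches the coordinates $u_i,v_i$ of the two centers modulo $\pi$. The rank of $\varepsilon$ in the Azumaya algebra $\bar A^{(m)}$ is constant. It equals $p^n$, as one sees on the module $k[x]/(x_i^q)$.

Let $\hat M$ be the completion of $M$. Then $\varepsilon\hat M$ is an $A_n(O)$-module without $\pi$-torsion. Its reduction $\varepsilon\bar M$ is finitely generated over $k[u,v]$ and has the same support as $\bar M$, with lengths multiplied by $p^n/q^n$. So it has the same multiplicities $\ell_Z$, and Proposition \ref{prop:divide} applies.
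\end{proof}

\subsection{Characteristic varieties}

The characteristic variety of the $\hat A^{(m)}[1/p]$-module $\hat M[1/p]$ is the support of $\operatorname{gr}\bar M$, for a good filtration relative to the order of differential operators \cite[5.2]{Be2}. The map $\Spec\operatorname{gr}\bar A^{(m)}\to\Spec k[u,v]$ is a finite homeomorphism. We use it to view the characteristic variety as a reduced subvariety of the twisted cotangent space $\Spec k[u,v]$. The next statement is a $p$-adic counterpart of Gabber's theorem \cite{Ga} for holonomic modules. For log extendable overconvergent $F$-isocrystals, Lagrangianity was proved by Caro \cite{Ca}.

\begin{cor}\label{cor:car}
If $p>e$, then for every $m$ the characteristic variety of $\hat M[1/p]$ is Lagrangian or empty.
\end{cor}

\begin{proof}
By Theorem \ref{thm:level}, each component $Z$ of the support of $\bar M$ is Lagrangian of degree less than $p$. Let $\mathcal{Z}\subset\bA^{2n}\times\bA^1$ be the reduced closure of $\{(u,tv,t):(u,v)\in Z,\ t\neq0\}$. A good filtration of $\bar M$ is also good over $k[u,v]$, with $u_i$ of order $0$ and $v_i$ of order $q$. So the characteristic variety is the union of the fibers $\mathcal{Z}_0$.

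Let $Y$ be a component of $\mathcal{Z}_0$. It has dimension $n$. The closure of $\mathcal{Z}$ in $\mathbb{P}^{2n}\times\bA^1$ is flat over $\bA^1$, so the multiplicity of $Y$ in $\mathcal{Z}_0$ is at most $\deg Z<p$. This multiplicity is $\sum_E\operatorname{ord}_E(t)[k(E):k(Y)]$, where $E$ runs over the prime divisors above $Y$ in the normalization of $\mathcal{Z}$. Fix such an $E$. Then $\operatorname{ord}_E(t)$ is prime to $p$, and $k(E)/k(Y)$ is separable.

Over $t\neq0$ we have $\mathcal{Z}\cong Z\times\mathbb{G}_m$, with Lagrangian fibers. So $\omega\wedge dt/t$ vanishes on $\mathcal{Z}$ generically. Its residue along $E$ is $\operatorname{ord}_E(t)\,\omega|_E$. Hence $\omega$ vanishes generically on $E$, and by separability on $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} Belov-Kanel, A.; Kontsevich, M. Automorphisms of the Weyl algebra. Lett. Math. Phys. 74 (2005), p. 181-199.

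\bibitem{Be1} Berthelot, P. $\mathcal{D}$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini. Ann. Sci. ENS 29 (1996), p. 185-272.

\bibitem{Be2} Berthelot, P. Introduction \`a la th\'eorie arithm\'etique des $\mathcal{D}$-modules. Ast\'erisque 279 (2002), p. 1-80.

\bibitem{BMR} Bezrukavnikov, R.; Mirkovi\'c, I.; Rumynin, D. Localization of modules for a semisimple Lie algebra in prime characteristic. Ann. of Math. 167 (2008), p. 945-991.

\bibitem{Bi} Bitoun, T. On the $p$-supports of a holonomic $\mathcal{D}$-module. Invent. Math. 215 (2019), p. 779-818. arXiv:1012.4081.

\bibitem{Ca} Caro, D. Lagrangianity for log extendable overconvergent $F$-isocrystals. arXiv:1504.03969.

\bibitem{Ep} Epp, H. Eliminating wild ramification. Invent. Math. 19 (1973), p. 235-249.

\bibitem{Et} Etingof, P. On Lagrangianity of $p$-supports of holonomic D-modules and $q$-D-modules. arXiv:2504.19329.

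\bibitem{Ga} Gabber, O. The integrability of the characteristic variety. Amer. J. Math. 103 (1981), p. 445-468.

\bibitem{GLQ} Gros, M.; Le Stum, B.; Quir\'os, A. A Simpson correspondence in positive characteristic. Publ. RIMS 46 (2010), p. 1-35. arXiv:0811.1168.

\bibitem{Ke1} Kedlaya, K. $p$-adic differential equations. Cambridge Studies in Advanced Mathematics 125, Cambridge University Press, 2010.

\bibitem{Ke2} Kedlaya, K. Local and global structure of connections on nonarchimedean curves. Compos. Math. 151 (2015), p. 1096-1156. arXiv:1301.6309.

\bibitem{Ko} Kontsevich, M. Holonomic $\mathcal{D}$-modules and positive characteristic. Jpn. J. Math. 4 (2009), p. 1-25.

\bibitem{Re} Reiner, I. Maximal orders. Academic Press, 1975.

\bibitem{St} The Stacks project. https://stacks.math.columbia.edu

\bibitem{vdB} Van den Bergh, M. On involutivity of $p$-support. Int. Math. Res. Not. 2015, no. 15, p. 6295-6304.

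\bibitem{Xi} Xiao, L. On refined ramification filtrations in the equal characteristic case. arXiv:0911.1802.

\end{thebibliography}

\end{document}
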